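\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\feq}{\overline{\mathbb F}_q}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title[A short proof of Chowla's conjecture over large finite fields]
{A short proof of Chowla's conjecture for polynomials over a large finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carmon and Rudnick on the
autocorrelation of the M\"obius function of $\fq[x]$, by summing along
the lines through a single polynomial with a double root.
\end{abstract}
\maketitle

\section{Introduction}

The Prime Number Theorem amounts to the statement that the M\"obius
function $\mu$ has mean value zero. Chowla \cite{Chowla} conjectured that
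the same is true of products of its shifts: if $\alpha_1,\dots,\alpha_r$
are distinct integers and the exponents $\epsilon_j\in\{1,2\}$ are not
all even, then
\begin{equation}\label{chowla}
\sum_{m\leq N}\mu(m+\alpha_1)^{\epsilon_1}\cdots\mu(m+\alpha_r)^{\epsilon_r}=o(N).
\end{equation}
Carmon and Rudnick \cite{CR} established an analogue of \eqref{chowla}
for polynomials over a large finite field. This note gives a simpler
proof of their theorem.

Write $M_n$ for the set of the $q^n$ monic polynomials of degree $n$ in
$\fq[x]$. For $F\in M_n$, put $\mu(F)=(-1)^k$ if $F$ is square-free with
$k$ monic irreducible factors, and $\mu(F)=0$ if $F$ is not square-free.
The sums in question are
\begin{equation}
C(\alpha_1,\dots,\alpha_r;n):=\sum_{F\in M_n}
\mu(F+\alpha_1)^{\epsilon_1}\cdots\mu(F+\alpha_r)^{\epsilon_r}.
\end{equation}

\begin{thm}\label{main thm}
Let $q$ be odd and let $r,n>1$. If $\alpha_1,\dots,\alpha_r\in\fq[x]$ are
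distinct and of degree less than $n$, and $\epsilon_1,\dots,\epsilon_r\in\{1,2\}$
are not all even, then
\begin{equation}\label{main bound}
|C(\alpha_1,\dots,\alpha_r;n)|\leq 2r(n-1)\,q^{n-\frac12}.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{CR}, which has the same hypotheses and
the bound $2rnq^{n-1/2}+3rn^2q^{n-1}$.

Characteristic $2$ was later treated by Carmon \cite{Carmon}.
Bary-Soroker \cite{BS} used the arguments of \cite{CR} in his work on
prime tuples, and Entin \cite{Entin} obtained cancellation for more
general polynomial sequences, with unspecified constants. See also
Kurlberg and Rosenzweig \cite{KR} for very short intervals, and Sawin and
Shusterman \cite{SS} for the limit $n\to\infty$ over suitable fixed fields.

From \cite{CR} we take the plan of applying Weil's bound along lines in
$M_n$, after rewriting the sum by means of Pellet's formula
\cite[Lemma 4.1]{Conrad}: for $q$ odd and $F\in M_n$,
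\begin{equation}\label{Pellet}
\mu(F)=(-1)^n\chi_2(\disc F).
\end{equation}
Here $\chi_2$ is the quadratic character of $\fq$, with $\chi_2(0)=0$.

The difference lies in the choice of lines. Carmon and Rudnick use the
parallel lines $\{f+t: t\in\fq\}$, and most of their paper is spent on
counting those to which Weil's bound may fail to apply. This involves
discriminants and resultants of discriminants, dimension counts for
three auxiliary varieties, and separate arguments when $n\leq 3$ or when
the characteristic divides $n$. We use instead the lines through one
simple zero of the product of the discriminants. Every such line
outside the tangent hyperplane then carries a simple root, so that
Weil's bound applies to it automatically. It only remains to find the
one point, which we do in the same way for all $n>1$ and all odd
characteristics.

Projection from a point is of course a classical device, and so is the
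smoothness of the discriminant hypersurface at a polynomial with just one
double root (cf.\ \cite[Chapter 12]{GKZ}). The closest precedents for
Proposition~\ref{prop:center} below are \cite[Proposition 3.1]{CR} and a
lemma of Fouvry, Shparlinski and Xi \cite[Lemma 2.6]{FSX}, who show by
counting that for large $q$ some polynomial with a repeated root becomes
square-free after one given shift. Neither result is used here.

\section{Reduction to finding one polynomial}

\subsection{Character sums}
Abbreviate $C=C(\alpha_1,\dots,\alpha_r;n)$ and set
\[
d:=2r(n-1)\geq 4.
\]
If $q\leq d^2$, then \eqref{main bound} follows from $|C|\leq q^n$, so we
assume that $q>d^2$. After reordering the shifts and translating $F$, we
may also assume that $\epsilon_1=1$ and $\alpha_1=0$. The shifts
$\alpha_2,\dots,\alpha_r$ are then nonzero, and still of degree less than
$n$. By \eqref{Pellet},
\begin{equation}\label{char sum}
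C=\pm\sum_{F\in M_n}\chi_2(P(F)),\qquad
P(F):=\disc(F)\prod_{j=2}^r\disc(F+\alpha_j)^{\epsilon_j}.
\end{equation}
Recall that the discriminant of $F\in M_n$ is the product of the squared
differences of its roots, taken over unordered pairs, and is a polynomial
of total degree at most $2n-2$ in the coefficients of $F$.

We need Weil's bound in the following form \cite[Theorem 5.41]{LN}: if
$Q\in\fq[t]$ is not a constant multiple of a square, and has at most $d$
distinct roots in $\feq$, then
\begin{equation}\label{weil}
\Big|\sum_{t\in\fq}\chi_2(Q(t))\Big|\leq(d-1)q^{1/2}.
\end{equation}

The center of our family of lines is supplied by the next proposition,
which is proved in \S\ref{sec:center}. It applies because $q>d^2\geq4d$.

\begin{prop}\label{prop:center}
Let $q>8r(n-1)$ be odd, and let $\alpha_2,\dots,\alpha_r\in\fq[x]$ be
nonzero and of degree less than $n$. Then there are a square-free
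$g\in M_{n-2}$ and $c\in\fq$ with $g(c)\neq0$ such that
$(x-c)^2g+\alpha_j$ is square-free for $j=2,\dots,r$.
\end{prop}

\subsection{Summing along lines}
Put $F_0=(x-c)^2g$, so that $M_n=F_0+V$, where $V$ is the $n$-dimensional
space of polynomials of degree less than $n$. Since $P(F_0)=0$, Taylor
expansion gives a linear form $L$ on $V$ such that
\begin{equation}\label{taylor}
P(F_0+tH)\equiv L(H)\,t \pmod{t^2}\qquad (H\in V).
\end{equation}
To see that $L\neq0$, take $H=-g$. The roots of
$F_0-tg=((x-c)^2-t)g$ are $c\pm\sqrt t$ together with the roots of $g$, whence
\[
\disc(F_0-tg)=4t\,\disc(g)\prod_{g(\beta)=0}\big((\beta-c)^2-t\big)^2
\]
(with $\disc(g)=1$ if $\deg g\leq1$). By Proposition~\ref{prop:center},
\[
L(-g)=4\disc(g)\,g(c)^4\prod_{j=2}^r\disc(F_0+\alpha_j)^{\epsilon_j}\neq0 .
\]

Each element of $V$ outside the hyperplane $L=0$ is uniquely of the form
$tH$ with $t\in\fq^\times$ and $L(H)=1$. We may allow $t=0$ as well, since
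$\chi_2(P(F_0))=0$. Thus \eqref{char sum} becomes
\begin{equation}\label{lines}
\pm C=\sum_{L(H)=0}\chi_2(P(F_0+H))+\sum_{L(H)=1}\ \sum_{t\in\fq}\chi_2(P(F_0+tH)),
\end{equation}
where each sum over $H$ has $q^{n-1}$ terms.

If $L(H)=1$, then by \eqref{taylor} the polynomial $P(F_0+tH)\in\fq[t]$
has a simple root at $t=0$, and so is not a constant multiple of a square.
It is a nonzero product of powers of $r$ polynomials of degree at most
$2n-2$, and so has at most $d$ distinct roots. Estimating the first sum in
\eqref{lines} trivially and the sums over $t$ by \eqref{weil}, we get
\[
|C|\leq q^{n-1}+q^{n-1}(d-1)q^{1/2}\leq d\,q^{n-\frac12}.
\]
This proves Theorem~\ref{main thm}, given Proposition~\ref{prop:center}.

\begin{remark}
Any proof of the theorem must yield an estimate of the type \eqref{weil}.
Indeed, for $n=2$, constant shifts $\alpha_j$ and all $\epsilon_j=1$, formula
\eqref{Pellet} gives $C=q\sum_{t\in\fq}\chi_2\big(\prod_j(t-4\alpha_j)\big)$.
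\end{remark}

\section{Non-vanishing of the shifted discriminants}\label{sec:center}

\begin{proof}[Proof of Proposition~\ref{prop:center}]
Fix any square-free $g\in M_{n-2}$, say $g=1$ if $n=2$ and $g$ irreducible
otherwise. Let $\alpha$ be one of $\alpha_2,\dots,\alpha_r$, let
$m=\deg\alpha$, and set
\[
W:=(\alpha'g-\alpha g')^2+4\alpha g^3 .
\]
The second term has degree exactly $m+3n-6$. The first has degree at most
$2m+2n-6$, which is smaller because $m<n$. So $W$ is nonzero, of degree at
most $4n-7$.

Suppose that $(x-c)^2g+\alpha$ has a repeated root $\rho\in\feq$. With
$s=\rho-c$, this means that
\begin{equation}\label{double root}
\alpha(\rho)=-s^2g(\rho),\qquad \alpha'(\rho)=-2sg(\rho)-s^2g'(\rho).
\end{equation}
Substituting into $W$, we find
\[
W(\rho)=\big({-2s}g(\rho)^2\big)^2-4s^2g(\rho)^4=0 .
\]
Since $W$ does not depend on $c$, this leaves at most $4n-7$ possibilities
for $\rho$. For each of them, $g(\rho)$ and $g'(\rho)$ are not both zero,
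so one of the equations \eqref{double root} has degree two in $s$, and there
are at most two possibilities for $c=\rho-s$.

Each shift therefore rules out at most $2(4n-7)$ values of $c$, and the
condition $g(c)\neq0$ rules out at most $n-2$ more. As
\[
2(r-1)(4n-7)+(n-2)<8r(n-1)<q,
\]
some $c\in\fq$ remains. This completes the proof of the proposition, and
with it that of Theorem~\ref{main thm}.
\end{proof}

\end{document}
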